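\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\half}{\tfrac12}
\newcommand{\bet}[3]{\langle #1,#2,#3\rangle}
\newcommand{\post}[2]{\begin{description}\item[#1] #2\end{description}}

\begin{document}

\title{Expected Qualitative Utility Maximization with\\
Gains, Losses and Nonstandard Probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Expected Qualitative Utility Maximization compares nonstandard expected
utilities up to a relatively infinitesimal difference. Lehmann characterized
it for finitely generated sets of lotteries, standard probabilities and
nonnegative utilities. All three restrictions are removed here. Four
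independent postulates, each a consequence of von Neumann and Morgenstern's,
characterize the model on every convex set of lotteries, with utilities of both
signs and probabilities that may be nonstandard. A fifth postulate
characterizes nonnegative utilities. In Anscombe and Aumann's framework,
Lehmann's theorem on subjective probability is shown to be false as stated, and
is corrected and extended. Subjective probabilities of arbitrary orders of
magnitude are characterized as well, and it is shown that no postulates
involving a bounded number of acts can characterize them.

\smallskip\noindent
JEL no.: D81. Keywords: Utility Theory, Nonstandard Utilities, Nonstandard
Probabilities, Qualitative Decision Theory
\end{abstract}

\section{Introduction}
\label{sec:intro}
This paper determines exactly which preferences among lotteries can be
described by Expected Qualitative Utility Maximization. In that model, due to
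Lehmann~\cite{Leh}, utilities are nonstandard real numbers, and two expected
utilities count as equal when their difference is infinitesimal compared with
their size. A decision maker may thus ignore a small prize when a great one is
at stake, and still care about the small prize when it is offered alone.

Suppose you are starting a venture that will end in fortune or in ruin, and
your bank offers to waive a trivial fee if you succeed. If success is very
likely, the offer does not enter your thoughts. Nor does it if ruin is very
likely. But if hope and fear are exactly in balance, the offer may settle the
matter. Give utility $1$ to fortune, $1+\epsilon$ to fortune without the fee,
and $-1$ to ruin, where $\epsilon$ is a positive infinitesimal. At even odds
the expected utilities are $0$ and $\epsilon/2$, and these are qualitatively
different. Once gains and losses can cancel, mixing with a third alternative
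may turn an indifference into a strict preference. Lehmann noticed this effect,
which cannot occur with nonnegative utilities.

Suppose next that the venture carries a risk of catastrophe, less likely than
any event of positive standard probability and worse than any ordinary loss. A
chance $\epsilon$ of losing $1/\epsilon$ weighs as much as a sure loss of $1$.
To describe this, probabilities and utilities must be nonstandard together.

The main theorem of~\cite{Leh} covers neither situation. It assumes that
utilities are nonnegative, that probabilities are standard, and that the set of
lotteries is finitely generated. The case of both signs, and the case in which
probabilities and utilities are both nonstandard, are left open there (see
also~\cite{LehTARK}). Theorem~\ref{the:main} below settles both cases at once,
on an arbitrary convex set. Theorem~\ref{the:pos} gives the exact condition
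under which utilities can be taken nonnegative, and Lehmann's theorem follows.

The proof rests on one observation. Adding a constant to a utility function
changes the qualitative order it defines, so the position of zero matters.
Under our postulates it is the only thing that matters: \emph{every} linear
function that increases with strict preference represents the preference
exactly, once the right constant is subtracted.

Section~\ref{sec:subj} turns to subjective probability. It gives a
counterexample to the second theorem of~\cite{Leh} and a correct replacement,
again free of the three restrictions (Theorem~\ref{the:subj}). It then treats
subjective probabilities that are finer than all the objective ones
(Theorems~\ref{the:general} and~\ref{the:width}).

\section{Background}
\label{sec:back}
A \emph{model} is a real closed ordered field containing the field $\bR$ of
standard reals. By Tarski's theorem, if $K\subseteq\cR$ are models, a
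first-order statement about the ordered field $K$, with parameters in $K$,
holds in $K$ iff it holds in $\cR$. The models in our representation theorems
are obtained as ultrapowers, so the results are unaffected by any more
demanding notion of nonstandard model. A number $x$ is \emph{infinitesimal} if
$n|x|<1$ for every positive integer $n$. We write $x=O(y)$ if $|x|\le n|y|$ for
some positive integer $n$.

Fix a model $K$, the field of objective probabilities. The case $K=\bR$ is the
case of standard probabilities. The intervals $[0,1]$ and $]0,1[$ are those of
$K$. The set $P$ of \emph{lotteries} is any nonempty convex subset of a vector
space over $K$, for instance any convex set of $K$-valued probability measures.
It is \emph{finitely generated} if it is the convex hull of a finite set. A
function $u$ from $P$ to a model $\cR\supseteq K$ is \emph{linear} if
\[
u(\lambda p+(1-\lambda)q)=\lambda u(p)+(1-\lambda)u(q)
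\qquad(p,q\in P,\ \lambda\in[0,1]).
\]
Strict preference is a binary relation $>$ on $P$. We write $p\ge q$ for
$q\not>p$, and $p\sim q$ when both $p\ge q$ and $q\ge p$.

For $K=\bR$, the von Neumann--Morgenstern (vNM) postulates~\cite{vNM}, in
Jensen's form~\cite{Jensen}, are the following.
\post{A1}{The relation $>$ is a weak order: it is asymmetric and negatively
transitive.}
\post{A2}{If $p>q$, then $\lambda p+(1-\lambda)r>\lambda q+(1-\lambda)r$ for
all $r\in P$ and $\lambda\in\,]0,1[$.}
\post{A3}{If $p>q>r$, then $\alpha p+(1-\alpha)r>q>\beta p+(1-\beta)r$ for some
$\alpha,\beta\in\,]0,1[$.}
Lehmann, also for $K=\bR$, says that $p$ \emph{overrides} $q$, written
$p\gg q$, if $p>q$ and
$\lambda q+(1-\lambda)p\sim\lambda q'+(1-\lambda)p$ whenever $q>q'$ and
$\lambda\in\,]0,1[$. He keeps {\bf A1} and replaces the other two postulates by
these.
\post{A$'$2}{If $p>q$ and $r\not\gg p$, then
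$\lambda p+(1-\lambda)r>\lambda q+(1-\lambda)r$ for all $\lambda\in\,]0,1[$.}
\post{A$'$3}{If $p>q>r$, then $\alpha p+(1-\alpha)r>q$ for some
$\alpha\in\,]0,1[$.}
\post{A$''$3}{If $p>q>r$ and $p\not\gg q$, then $q>\beta p+(1-\beta)r$ for some
$\beta\in\,]0,1[$.}
His Theorem~1 states that, when $P$ is finitely generated, these four
postulates hold iff $>$ is represented, in the sense of the next section, by a
nonnegative function. References to~\cite{Leh} are to its arXiv version.

\section{Qualitative utilities}
\label{sec:qual}
Lehmann defines the qualitative order first for positive numbers and then
extends it by cases. A single inequality covers all the cases.
\begin{definition}
Let $x,y$ belong to a model. We say that $x$ is \emph{qualitatively larger}
than $y$, and write $x\succ y$, if $n(x-y)>|x|+|y|$ for some positive integer
$n$. We write $x\sim y$ if neither $x\succ y$ nor $y\succ x$.
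\end{definition}
Thus $x\succ y$ means that $x>y$ and that both $x$ and $y$ are $O(x-y)$. On
$\bR$ this is the usual order. The properties we need are collected in
Lemma~\ref{le:basic}, in Appendix~\ref{app:A}.
\begin{definition}
A linear function $u$ from $P$ to a model $\cR\supseteq K$ \emph{represents}
$>$ if, for all $p,q\in P$,
\[
p>q\iff u(p)\succ u(q).
\]
A linear function $w$ is \emph{increasing} if $p>q$ implies $w(p)>w(q)$.
\end{definition}
A representing function is increasing. An increasing function may separate
lotteries between which the decision maker is indifferent.

\section{Maximin requires negative utilities}
Let $K=\bR$, let $X$ be any linearly ordered set of prizes, and let $P$ consist
of the lotteries on $X$ with finite support. The Maximin rule of~\cite{Leh}
prefers the lottery whose worst prize is better and, if the worst prizes
coincide, the lottery that gives this prize with smaller probability. It is
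represented by $u(x)=-c_x$, where the $c_x$ are positive and $c_y/c_x$ is
infinitesimal whenever $x$ is worse than $y$.

With three prizes $p>q>r$, every proper mixture of $p$ and $r$ is worse than
$q$, so {\bf A$'$3} fails. Hence Maximin, a leading example in~\cite{Leh}, lies
outside the characterization given there, even for finite $X$. It satisfies the
postulates to which we now turn.

\section{Postulates}
\label{sec:post}
Suppose that $u$ represents $>$. Since $\succ$ is a weak order, {\bf A1} holds.

Improving one prize of a lottery may go unnoticed, since the other prize may be
much larger. Improving both prizes is always noticed. Indeed, if
$n(x-y)>|x|+|y|$ and $n(x'-y')>|x'|+|y'|$, the same inequality holds for any
mixture of the two pairs, even with an infinitesimal weight. This gives our
form of Independence.
\post{Q2}{If $p>q$ and $p'>q'$, then
$\lambda p+(1-\lambda)p'>\lambda q+(1-\lambda)q'$ for all $\lambda\in\,]0,1[$.}

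Half of a noticeable difference is noticeable (Lemma~\ref{le:basic},
part~\ref{it:mono}). This gives a form of Betweenness.
\post{Q3}{If $p>q$, then $p>\half p+\half q>q$.}

Continuity fails when one lottery is infinitely better or worse than two
others. Such a lottery can be recognized, since mixing with it hides the
preference between the other two. More precisely, if $p>q$, then
$\half p+\half r>\half q+\half r$ iff $u(r)=O(u(p)-u(q))$, and in that case a
small enough chance of $r$ cannot upset the preference (Lemma~\ref{le:basic},
parts~\ref{it:hide} and~\ref{it:cont}).
\post{Q4}{If $p>q$ and $\half p+\half r>\half q+\half r$, then there are
\emph{standard} $\alpha,\beta\in\,]0,1[$ such that
$\alpha p+(1-\alpha)r>q$ and $p>\beta q+(1-\beta)r$.}

These postulates mention neither a neutral lottery nor the sign of a utility.
For $K=\bR$ they follow from vNM's, since a classical utility function is a
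representation. None of them follows from the other three, as the following
examples with $K=\bR$ show.
\begin{itemize}
\item On $[0,1]^2$, let $p>q$ iff $p$ is strictly larger in both coordinates.
Only {\bf A1} fails.
\item Order $[0,1]\times[1,2]$ by the ratio of the first coordinate to the
second. Then $(\frac14,\frac32)>(0,1)$ and $(\frac34,1)>(1,\frac32)$, while the
two even mixtures coincide. Only {\bf Q2} fails.
\item On $[0,1]$, let $p>q$ iff $q=0\ne p$. Only {\bf Q3} fails.
\item Order $[0,1]^2$ lexicographically. Only {\bf Q4} fails.
\end{itemize}

If $u$ is nonnegative, one more property holds. When $p>q$ we have
$\alpha u(p)\succ u(q)$ for some standard $\alpha\in\,]0,1[$, and adding
$(1-\alpha)u(r)\ge0$ on the left preserves this. We obtain a uniform version of
{\bf A$'$3}.
\post{Q5}{If $p>q$, there is a standard $\alpha\in\,]0,1[$ such that
$\alpha p+(1-\alpha)r>q$ for \emph{all} $r\in P$.}

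\section{Representation Result}
\label{sec:rep}
The statements of this section are proved in Appendix~\ref{app:B}.
\begin{theorem}
\label{the:main}
Let $K$ be any model and $P$ any nonempty convex set over $K$. A relation $>$
on $P$ satisfies {\bf A1}, {\bf Q2}, {\bf Q3} and {\bf Q4} iff there are a
model $\cR\supseteq K$ and a linear function $u:P\to\cR$ such that, for all
$p,q\in P$,
\[
p>q\iff u(p)\succ u(q).
\]
The model $\cR$ may be taken to be an ultrapower of $K$.
\end{theorem}
\begin{theorem}
\label{the:pos}
For any $K$ and $P$, the relation $>$ is represented by a nonnegative linear
function iff it satisfies {\bf A1} and {\bf Q2}--{\bf Q5}.
\end{theorem}
Postulate {\bf Q2} provides an increasing linear function. The substance of
both theorems is the next statement.
\begin{proposition}
\label{pr:shift}
Let $>$ be a nonempty relation satisfying {\bf A1} and {\bf Q2}--{\bf Q4}, and
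let $w:P\to\cR_1$ be any increasing linear function. There are an ultrapower
$\cR$ of $\cR_1$ and a number $z\in\cR$ such that $w-z$ represents $>$. If
{\bf Q5} holds, $z$ can be chosen so that $w-z$ is positive.
\end{proposition}
We can also say what Lehmann's own postulates mean on an arbitrary domain.
\begin{corollary}
\label{co:leh}
Let $K=\bR$. For any $P$, the postulates {\bf A1}, {\bf A$'$2}, {\bf A$'$3},
{\bf A$''$3} hold iff {\bf A$'$3} holds and $>$ is represented by a linear
function, possibly of both signs. If $P$ is finitely generated, they imply
{\bf Q5}, and so the function may be taken nonnegative.
\end{corollary}
The last assertion is the completeness half of Lehmann's Theorem~1. Some
hypothesis is needed in it. Rank the finitely supported lotteries on the
integers by their means. This relation satisfies vNM's postulates, and hence
Lehmann's, but it violates {\bf Q5}. The obstacle to nonnegative utilities is
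therefore the presence of unbounded losses; the size of $P$ plays no role.

A different example is offered for this purpose in~\cite{Leh}: the usual order
on the positive numbers that are neither infinite nor infinitesimal. That order
does not satisfy {\bf A3} or {\bf A$''$3}, as $2>1+\epsilon>1$ shows.

\section{Comparison with previous work}
\label{sec:previous}
The qualitative order, the decision model and the problems solved here are
Lehmann's. Besides the theorem recalled in Section~\ref{sec:back}, he announced
in~\cite{LehTARK} a characterization for nonstandard probabilities with
standard utilities. The properties {\bf Q2} and {\bf Q3} appear in~\cite{Leh}
as lemmas derived from his postulates. His proof applies the classical theorem
to each of finitely many orders of magnitude, and relies on the fact that
mixing preserves indifference. Here the orders of magnitude may be densely
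ordered, and mixing need not preserve indifference. Our proof does not use the
classical theorem.

Most non-Archimedean utility theories keep Independence and compare values by
the exact order. This is so for the lexicographic
theories~\cite{Hausner,BBD,LaValleFish} and for the theories with hyperreal,
surreal or power series
values~\cite{Herzberg,Molnar,ChenRubio,Price,PedersenAlexander}. They do not
describe a decision maker who disregards the side issues. Wilson's
calculus~\cite{Wilson} does disregard them, but it retains only signs and
orders of magnitude, whereas $\succ$ also distinguishes $x$ from $2x$.

Several of our tools are classical. Increasing linear functions are the subject
of Fishburn's one-way expected utility~\cite{Fish72,Fish82}, where conditions
of the type of {\bf Q2} are used. The passage from finite systems of
inequalities to a nonstandard representation is due, in measurement theory, to
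Narens~\cite{Narens}. Lemma~\ref{le:incr} combines these two ideas. For
Betweenness, see~\cite{Dekel}. Postulate {\bf S3} below is a special case of
the replacement axiom of Machina and Schmeidler~\cite{MS}, itself a relative of
Savage's P4~\cite{Savage}. Theorem~\ref{the:width} adapts the known fact that
additive measurement needs cancellation conditions of unbounded
length~\cite{ScottSuppes,KPS,Fish01}. The new ingredients are the combination
of {\bf Q2} with {\bf Q4} and the construction of the zero in
Proposition~\ref{pr:shift}.

\section{Subjective probability}
\label{sec:subj}
\subsection{Anscombe and Aumann's framework}
As in~\cite{AA}, let $S$ be a nonempty finite set of states and $\bF=P^S$ the
convex set of \emph{acts}. Lotteries are identified with constant acts. The
relation $>$ and the postulates now refer to $\bF$. For $E\subseteq S$, the
\emph{bet} $\bet pEq$ is the act equal to $p$ on $E$ and to $q$ elsewhere. We
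write $\bet psq$ when $E=\{s\}$.

A \emph{subjective representation} consists of a model $\cR\supseteq K$, a
probability $\pi$ on $S$ with values in $\cR$, and a linear $u:P\to\cR$, such
that for all acts $a,b$,
\[
a>b\iff\sum_{s\in S}\pi(s)u(a(s))\succ\sum_{s\in S}\pi(s)u(b(s)).
\]
For $K=\bR$ and finitely generated $P$, Theorem~2 of~\cite{Leh} asserts that
such a representation exists, with $\pi$ standard and $u$ nonnegative, if
Lehmann's four postulates hold together with the following two.
\post{A$'$4}{If $a$ and $b$ agree outside the state $s$ and $a>b$, then
$a(s)>b(s)$.}
\post{A$'$5}{If $a(s)\gg a$, then any two acts that agree outside $s$ are
indifferent.}

This assertion is false. Let $S=\{1,2\}$ and let $P$ consist of all lotteries
on three prizes $h,m,l$. Write $a_s(x)$ for the probability of the prize $x$ in
$a(s)$, and let $>$ be represented on $\bF$ by
\[
U(a)=\tfrac12a_1(h)+\tfrac12a_2(h)
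+\epsilon\left(\tfrac13a_1(m)+\tfrac23a_2(m)\right),
\]
with $\epsilon$ a positive infinitesimal. Since $U$ is linear and nonnegative,
Lehmann's four postulates hold.

Suppose $a>b$ and the two acts agree outside $s$. Then either
$a_s(h)>b_s(h)$, or $a_s(h)=b_s(h)=0$ and $a_s(m)>b_s(m)$. In both cases
$a(s)>b(s)$, so {\bf A$'$4} holds.

Suppose $a(s)>a$. Since $U(a(s))\le3U(a)$, we have $U(a)>0$. Hence $a>l$ and
$\half a+\half a(s)>\half l+\half a(s)$, so $a(s)\not\gg a$. Thus {\bf A$'$5}
holds vacuously.

On the other hand $h>l$, $m>l$, and
\[
\bet h1l\sim\tfrac12h+\tfrac12l,\qquad\bet m1l\sim\tfrac13m+\tfrac23l.
\]
By Lemma~\ref{le:basic}, part~\ref{it:mono}, a subjective representation would
make $\pi(1)$ infinitely close to both $\frac12$ and $\frac13$. So there is
none. The proof in~\cite{Leh} breaks down where it mixes acts with weights that
are ratios of utilities, since these need not be standard.

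\subsection{Additional Postulates}
In the example, the odds assigned to a state depend on the order of magnitude
of the stakes. The next postulate excludes this. It concerns only bets on a
single state, and does not require the odds to add up to one.
\post{S1}{For each $s\in S$ there is $\alpha_s\in[0,1]$ such that
$\bet psq\sim\alpha_sp+(1-\alpha_s)q$ for all $p,q\in P$.}
When $K=\bR$, the existence of the odds need not be assumed. It follows from
two conditions, required for all lotteries, all $E\subseteq S$ and all
$\alpha\in[0,1]$.
\post{S2}{If $p\ge q$, then $p\ge\bet pEq\ge q$.}
\post{S3}{If $p>q$, $p'>q'$ and $\bet pEq\sim\alpha p+(1-\alpha)q$, then
$\bet{p'}E{q'}\sim\alpha p'+(1-\alpha)q'$.}
Finally, a state may be less likely than every objective lottery can express,
and yet matter. For this case we use a condition of finite consistency with the
classical theory.
\post{S4}{For every finite list $a_i>b_i$ of strict preferences, there are a
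$K$-valued probability $\pi$ on $S$ and a linear $v:P\to K$ such that
$\sum_s\pi(s)v(a_i(s))>\sum_s\pi(s)v(b_i(s))$ for all $i$.}

\subsection{Characterization Theorems}
The three theorems below hold for every model $K$. They are proved in
Appendix~\ref{app:C}.
\begin{theorem}
\label{the:subj}
For any $P$, a relation $>$ on $\bF$ has a subjective representation in which
$\pi$ takes its values in $K$ iff it satisfies {\bf A1}, {\bf Q2}--{\bf Q4} and
{\bf S1}. If $>$ is nonempty, $\pi$ is unique up to infinitesimals. If $K=\bR$,
then {\bf S1} may be replaced by {\bf S2} and {\bf S3}. The function $u$ may be
taken nonnegative iff {\bf Q5} holds as well.
\end{theorem}
For nonstandard $K$, this theorem allows infinitesimal subjective probabilities
together with infinite gains and losses. The next one places no restriction on
$\pi$ at all.
\begin{theorem}
\label{the:general}
For any $P$, a relation $>$ on $\bF$ has a subjective representation iff it
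satisfies {\bf A1}, {\bf Q2}--{\bf Q4} and {\bf S4}. The function $u$ may be
taken nonnegative iff {\bf Q5} holds as well.
\end{theorem}
Postulate {\bf S4} is less elementary than the others, and one would like to
replace it by a few conditions of the usual kind. This cannot be done.
\begin{theorem}
\label{the:width}
Let $S$ have three states. For every integer $k\ge1$ there are a finitely
generated $P$ and a relation $>$ on $\bF$ with the following properties.
\begin{enumerate}
\item It satisfies {\bf A1} and {\bf Q2}--{\bf Q5}.
\item On the convex hull of any $k$ acts, it agrees with a relation on $\bF$
that has a subjective representation with nonnegative utilities.
\item It has no subjective representation.
\end{enumerate}
\end{theorem}
Say that a postulate has \emph{width} $k$ if it asserts, of every $k$ acts, a
property that depends only on these acts and on the restriction of $>$ to their
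convex hull. The postulates {\bf A1}, {\bf Q2}--{\bf Q4}, {\bf S2} and {\bf S3}
have bounded width. The relation of Theorem~\ref{the:width} satisfies every
postulate of width $k$ that is necessary for a subjective representation. Hence
no family of postulates of bounded width can replace those of
Theorem~\ref{the:general}, although such a family does characterize standard
subjective probabilities when $K=\bR$.

\section{Conclusion}
For lotteries, Expected Qualitative Utility Maximization amounts to a weak
order satisfying {\bf Q2}, {\bf Q3} and {\bf Q4}. This is so whatever the
domain, the signs of the utilities and the field of probabilities. The neutral
level that separates gains from losses need not be given in advance, since it
can be constructed from the preferences.

For acts, one further postulate yields subjective probabilities in the field of
the objective ones. Beyond that field a characterization still exists, but it
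must involve arbitrarily many acts as soon as there are three states. We have
not determined whether postulates of bounded width suffice for two states.

\appendix
\section{Properties of the Qualitative Ordering}
\label{app:A}
\begin{lemma}
\label{le:basic}
The following hold in any model.
\begin{enumerate}
\item\label{it:O} $x\succ y$ iff $x>y$ and $x=O(x-y)$, iff $x>y$ and
$y=O(x-y)$.
\item\label{it:weak} The relation $\succ$ is a weak order. If
$x'\ge x\succ y\ge y'$, then $x'\succ y'$. A number lying between two
$\sim$-equivalent numbers is equivalent to both.
\item\label{it:sim} $x\sim y$ iff $x-y$ is an infinitesimal multiple of $y$.
\item\label{it:joint} If $x\succ y$, $x'\succ y'$ and $0\le\lambda\le1$, then
$\lambda x+(1-\lambda)x'\succ\lambda y+(1-\lambda)y'$.
\item\label{it:mono} If $x\succ y$, $0\le\mu<\lambda\le1$ and $\lambda-\mu$ is
not infinitesimal, then $\lambda x+(1-\lambda)y\succ\mu x+(1-\mu)y$.
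\item\label{it:hide} If $x\succ y$ and $0<\lambda<1$ is standard, then
$\lambda x+(1-\lambda)t\succ\lambda y+(1-\lambda)t$ iff $t=O(x-y)$.
\item\label{it:cont} If $x\succ y$ and $t=O(x-y)$, then
$\alpha x+(1-\alpha)t\succ y$ and $x\succ\alpha y+(1-\alpha)t$ for all standard
$\alpha<1$ close enough to $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part~\ref{it:O} holds because $|x|$ and $|y|$ differ by at most $|x-y|$.

For part~\ref{it:weak}, asymmetry is clear. Let $x\succ y$ and let $t$ be
arbitrary. One of $x-t$ and $t-y$ is at least $(x-y)/2$. By part~\ref{it:O},
$x\succ t$ in the first case and $t\succ y$ in the second. This is negative
transitivity. The other assertions follow, since $x\ge y$ excludes $y\succ x$.

For part~\ref{it:sim}, $x\sim y$ means that $n|x-y|\le|x|+|y|$ for all $n$.
Since $|x|\le|y|+|x-y|$, this is equivalent to $n|x-y|\le|y|$ for all $n$.

For part~\ref{it:joint}, choose one $n$ for both pairs, mix the two defining
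inequalities, and apply the triangle inequality.

In part~\ref{it:mono}, both numbers are $O(x-y)$ and their difference is
$(\lambda-\mu)(x-y)$.

In part~\ref{it:hide}, the difference is $\lambda(x-y)$. By part~\ref{it:O} the
relation holds iff $\lambda x+(1-\lambda)t=O(x-y)$, that is, iff $t=O(x-y)$.

For part~\ref{it:cont}, take $\alpha$ with
$(1-\alpha)(|x|+|y|+|t|)\le(x-y)/2$. Both differences are then at least
$(x-y)/2$, and part~\ref{it:O} applies.
\end{proof}

\section{Derivation of the completeness result}
\label{app:B}
We use ultrapowers in the following way (see~\cite{CK}). Let $I$ be a directed
set, and take an ultrafilter on $I$ containing all the sets $\{j:j\ge i\}$. The
corresponding ultrapower of a model is a model extending it. Its elements are
classes of families indexed by $I$, and an inequality between classes holds if
it holds at all sufficiently large indices. An ultrapower of an ultrapower of
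$K$ is again an ultrapower of $K$.

Throughout, {\bf A1} is assumed. A \emph{strict pair} is a pair $(p,q)$ with
$p>q$.
\begin{lemma}
\label{le:incr}
If {\bf Q2} holds, there is an increasing linear function from $P$ to an
ultrapower of $K$.
\end{lemma}
\begin{proof}
Let $A=\{(p_i,q_i)\}$ be a finite set of strict pairs. By {\bf Q2} and
induction, $\sum\lambda_ip_i>\sum\lambda_iq_i$ for all nonnegative $\lambda_i$
with sum $1$. As $>$ is irreflexive, no convex combination of the vectors
$p_i-q_i$ is zero.

Gordan's theorem says that if no convex combination of finitely many vectors is
zero, then some linear form is positive on all of them. In each dimension and
for each number of vectors this is a first-order statement, so it holds over
$K$. Extending the form from the span of our vectors, we get a $K$-linear form
$f_A$ on the ambient space with $f_A(p_i)>f_A(q_i)$ for all $i$.

Direct the sets $A$ by inclusion and let $w(p)$ be the class of the family
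$(f_A(p))_A$. Then $w$ is linear and increasing.
\end{proof}

From now on assume {\bf Q2}--{\bf Q4}, fix any increasing linear
$w:P\to\cR_1$, and put
\[
d(p,q)=w(p)-w(q).
\]
Note that $w(p)\ge w(q)$ implies $p\ge q$. We are looking for a zero that lies
within $O(d(p,q))$ of $w(p)$ when $p>q$, and does not when $p\sim q$ and
$d(p,q)\ne0$. The next two lemmas show that these demands are compatible.
\begin{lemma}
\label{le:nest}
If $p>q$ and $p'>q'$, then $d(p,p')=O(d(p,q)+d(p',q'))$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}
\label{eq:near}
p>q\ \text{ and }\ \half p+\half r>\half q+\half r
\quad\Longrightarrow\quad d(p,r)=O(d(p,q)).
\end{equation}
Take $\alpha,\beta$ as in {\bf Q4}. Since $w$ is increasing,
\[
(1-\alpha)\,d(p,r)<d(p,q)\quad\text{and}\quad(1-\beta)\,d(r,q)<d(p,q).
\]
As $\alpha$ and $\beta$ are standard and $d(p,r)=d(p,q)-d(r,q)$, this bounds
$d(p,r)$ on both sides and proves~\eqref{eq:near}.

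Now {\bf Q2} gives $\half p+\half p'>\half q+\half q'$. By negative
transitivity,
\[
\half p+\half p'>\half q+\half p'\qquad\text{or}\qquad
\half p'+\half q>\half q'+\half q .
\]
In the first case~\eqref{eq:near} gives $d(p,p')=O(d(p,q))$. In the second it
gives $d(p',q)=O(d(p',q'))$, and we use $d(p,p')=d(p,q)-d(p',q)$.
\end{proof}
\begin{lemma}
\label{le:blind}
If $p\sim q$, $d(p,q)>0$ and $d(p,r)=O(d(p,q))$, then $r\sim p$.
\end{lemma}
\begin{proof}
Suppose $p>r$, and put $r_k=(1-2^{-k})p+2^{-k}r$. By {\bf Q3} and induction,
$p>r_k$ for all $k$. For large $k$ we have
$d(p,r_k)=2^{-k}d(p,r)\le d(p,q)$, so $r_k\ge q$. Hence $p>q$, a contradiction.

Suppose $r>p$, so that $r>q$, and put $r_k=(1-2^{-k})q+2^{-k}r$. By {\bf Q3},
$r_k>q$ for all $k$. Since $d(r,q)=O(d(p,q))$, for large $k$ we have
$d(r_k,q)\le d(p,q)$, so $p\ge r_k$. Again $p>q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:shift}]
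Call two strict pairs \emph{equivalent} if each of their values of $d$ is $O$
of the other. Let $T$ contain one pair from each equivalence class. For
$\tau=(p_\tau,q_\tau)\in T$, put $d_\tau=d(p_\tau,q_\tau)$, choose
$c_\tau\in\cR_1$ with $c_\tau-w(p_\tau)=O(d_\tau)$, and let $J_\tau$ be the
interval $[c_\tau-d_\tau,c_\tau]$ of $\cR_1$. For the first assertion one may
take $c_\tau=w(p_\tau)$.

\emph{Step 1: a uniform bound.} We claim that for each strict pair $(p,q)$
there is an integer $N(p,q)$ such that
\begin{equation}
\label{eq:unif}
|w(p)-t|\le N(p,q)\,d(p,q)\quad\text{whenever $t\in J_\tau$ and
$d_\tau=O(d(p,q))$.}
\end{equation}
For each single $\tau$ with $d_\tau=O(d(p,q))$, such an integer exists by
Lemma~\ref{le:nest}. Exactly one of these $\tau$ is equivalent to $(p,q)$. For
all the others, $d_\tau/d(p,q)$ is infinitesimal. If $\sigma,\tau$ are among
the others, then by Lemma~\ref{le:nest} a point of $J_\sigma$ and a point of
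$J_\tau$ differ by $O(d_\sigma+d_\tau)$, hence by less than $d(p,q)$. So the
bound for one of the others, increased by $1$, serves for all of them. This
proves the claim.

\emph{Step 2: finitely many demands.} Let $I$ be the set of triples
$i=(A,B,m)$, where $A$ is a nonempty finite set of strict pairs, $B$ is a
finite set of pairs $(p,q)$ with $p\sim q$ and $d(p,q)>0$, and $m$ is a
positive integer. Direct $I$ by inclusion in $A$ and $B$ and by size in $m$.

Given $i$, let $\tau\in T$ be equivalent to a member of $A$ with least $d$. Let
$k=|B|$, and consider the $k+1$ points
\[
t_j=c_\tau-\frac{j}{k+1}\,d_\tau\in J_\tau\qquad(j=0,\dots,k).
\]
Say that $(p,q)\in B$ \emph{excludes} $t_j$ if $|w(p)-t_j|\le m\,d(p,q)$.
Suppose a pair $(p,q)$ excluded two of the points. Then $d_\tau=O(d(p,q))$, and
therefore both $d(p,p_\tau)$ and $d(p,q_\tau)$ are $O(d(p,q))$.
Lemma~\ref{le:blind} would give $p_\tau\sim p\sim q_\tau$, which is false. So
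each of the $k$ pairs excludes at most one point, and some $t_j$ is excluded by
none. Call it $z_i$. Using~\eqref{eq:unif}, we have
\begin{align*}
|w(p)-z_i|&\le N(p,q)\,d(p,q)&&\text{for }(p,q)\in A,\\
|w(p)-z_i|&>m\,d(p,q)&&\text{for }(p,q)\in B.
\end{align*}

\emph{Step 3: the zero.} Let $z$ be the class of $(z_i)_{i\in I}$ in an
ultrapower $\cR$ of $\cR_1$, and put $u=w-z$. Then $u$ is linear and
$u(p)-u(q)=d(p,q)$.

If $p>q$, then $d(p,q)>0$ and $|u(p)|\le N(p,q)\,d(p,q)$, so $u(p)\succ u(q)$.

Conversely, let $u(p)\succ u(q)$. Then $d(p,q)>0$, so $p\ge q$. If $p\sim q$,
we would have $|u(p)|>m\,d(p,q)$ for every integer $m$, contrary to
$u(p)=O(d(p,q))$. Hence $p>q$, and $u$ represents $>$.

\emph{Step 4: positivity.} Assume {\bf Q5}, and let $\alpha$ be the number it
provides for $\tau$. For every $r\in P$ we have
$\alpha w(p_\tau)+(1-\alpha)w(r)>w(q_\tau)$, that is,
\[
w(r)>w(p_\tau)-\frac{d_\tau}{1-\alpha}.
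\]
Use the right-hand side as $c_\tau$ in the construction. Then $z_i<w(r)$ for
all $i$ and $r$, so $u$ is positive.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{the:main} and~\ref{the:pos}]
The necessity of the postulates was shown in Section~\ref{sec:post}, by means
of Lemma~\ref{le:basic}. If $>$ is empty, the constant $1$ represents it.
Otherwise apply Proposition~\ref{pr:shift} to the function given by
Lemma~\ref{le:incr}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:leh}]
We first note that {\bf A1}, {\bf Q2}, {\bf Q3} and {\bf A$'$3} imply
\begin{equation}
\label{eq:low}
\text{if $p>q$ and $r\in P$, then $\alpha p+(1-\alpha)r>q$ for some
$\alpha\in\,]0,1[$.}
\end{equation}
For $q>r$ this is {\bf A$'$3}. For $r>q$ use {\bf Q2}, and for $r\sim q$ apply
{\bf Q3} to $p>r$, in both cases with $\alpha=\half$.

Assume Lehmann's postulates. Taking $r=p$ and $r=q$ in {\bf A$'$2} gives
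{\bf Q3}. For {\bf Q2}, we may assume by symmetry that $p\ge p'$. Then
$p'\not\gg p$, and
\[
\lambda p+(1-\lambda)p'>\lambda q+(1-\lambda)p'\ge\lambda q+(1-\lambda)q'.
\]
The first step is {\bf A$'$2}. The second is {\bf A$'$2} if $q\not\gg p'$, and
the definition of $\gg$ otherwise.

In {\bf Q4}, the number $\alpha$ is given by~\eqref{eq:low}. The hypothesis of
{\bf Q4} implies $r\not\gg p$, so if $r>p$ the number $\beta$ comes from
{\bf A$''$3} applied to $r>p>q$. If $p>r$ use {\bf Q2}, and if $p\sim r$ apply
{\bf Q3} to $r>q$, in both cases with $\beta=\half$. By
Theorem~\ref{the:main}, $>$ has a representation.

Conversely, let $u$ represent $>$ and assume {\bf A$'$3}. Fix $p>q$ and put
$d=u(p)-u(q)$. By~\eqref{eq:low}, each value of $u$ is at least $-nd$ for some
integer $n$. In particular $u(q')=O(d)$ whenever $p>q'$. If $u(r)$ is not
$O(d)$, it is therefore positive and $r>p$. Moreover, for $p>q'$ and
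$\lambda\in\,]0,1[$, both $\lambda u(p)+(1-\lambda)u(r)$ and
$\lambda u(q')+(1-\lambda)u(r)$ are equivalent to $(1-\lambda)u(r)$. So
$r\gg p$. We have shown that
\[
p>q\ \text{ and }\ r\not\gg p\quad\Longrightarrow\quad u(r)=O(u(p)-u(q)).
\]
Parts~\ref{it:hide} and~\ref{it:cont} of Lemma~\ref{le:basic} now give
{\bf A$'$2} and {\bf A$''$3}.

Finally, if $P$ is finitely generated, $u$ attains its minimum at a generator
$r_0$. By Lemma~\ref{le:basic}, part~\ref{it:weak}, the number $\alpha$ given
by~\eqref{eq:low} for $r_0$ serves for every $r$. So {\bf Q5} holds and
Theorem~\ref{the:pos} applies.
\end{proof}

\section{Proofs of Theorems~\ref{the:subj}, \ref{the:general}
and~\ref{the:width}}
\label{app:C}
Given a subjective representation, the function
$U(a)=\sum_s\pi(s)u(a(s))$ is linear on $\bF$ and represents $>$. So {\bf A1}
and {\bf Q2}--{\bf Q4} hold, and {\bf Q5} holds if $u$ is nonnegative. We shall
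not repeat this below.

\begin{proof}[Proof of Theorem~\ref{the:subj}]
If $\pi$ takes its values in $K$, then $\bet pEq$ and $\pi(E)p+(1-\pi(E))q$
have the same expected utility. This gives {\bf S1}, and {\bf S2} by
Lemma~\ref{le:basic}, part~\ref{it:weak}. By part~\ref{it:mono}, when $p>q$ the
indifference $\bet pEq\sim\alpha p+(1-\alpha)q$ forces $\alpha-\pi(E)$ to be
infinitesimal. This gives {\bf S3} when $K=\bR$. It also gives uniqueness,
since a nonempty relation with such a representation has a strict pair of
constant acts.

Conversely, assume {\bf A1}, {\bf Q2}--{\bf Q4} and {\bf S1}. Let $U$ represent
$>$ on $\bF$, by Theorem~\ref{the:main}. If {\bf Q5} holds, take $U$
nonnegative, by Theorem~\ref{the:pos}. Put $n=|S|$.

\emph{Step 1: the probabilities.} We may assume that $\sum_s\alpha_s-1$ is
infinitesimal. Indeed, if all constant acts are indifferent, then {\bf S1}
remains true with every $\alpha_s$ replaced by $1/n$. Otherwise take lotteries
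$p>q$ and put $d=U(p)-U(q)$. By {\bf S1} and Lemma~\ref{le:basic},
part~\ref{it:sim},
\[
U(\bet psq)-U(q)=(\alpha_s+\delta_s)\,d
\]
with $\delta_s$ infinitesimal. The average of the $n$ acts $\bet psq$ is the
constant act $\frac1np+(1-\frac1n)q$. So the left-hand sides add up to $d$, as
required.

Choose a state $t$ with $\alpha_t$ largest. Put $\pi(s)=\alpha_s$ for $s\ne t$,
and $\pi(t)=1-\sum_{s\ne t}\alpha_s$. Then $\pi(t)-\alpha_t$ is infinitesimal,
so $\pi(t)\ge\kappa$, where $\kappa=1/(2n)$. Thus $\pi$ is a probability with
values in $K$.

\emph{Step 2: every act is indifferent to its mean.} Fix an act $a$ and let
$\bar a=\sum_s\pi(s)a(s)\in P$. For $s\in S$ put $v_s=a(s)-a(t)$ and
\[
p_s=\bar a+\kappa(1-\pi(s))\,v_s,\qquad q_s=\bar a-\kappa\,\pi(s)\,v_s,
\qquad b_s=\bet{p_s}s{q_s}.
\]
Let $s\ne t$. In the convex combination $\bar a$, passing to $p_s$ moves a
weight at most $\pi(t)$ from $a(t)$ to $a(s)$, and passing to $q_s$ moves a
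weight at most $\pi(s)$ from $a(s)$ to $a(t)$. So $p_s,q_s\in P$. Since
$\pi(s)p_s+(1-\pi(s))q_s=\bar a$, {\bf S1} gives $b_s\sim\bar a$. Also
$b_t=\bar a$.

In any state $s'$,
\[
\sum_s\bigl(b_s(s')-\bar a\bigr)
=\kappa\Bigl(v_{s'}-\sum_s\pi(s)v_s\Bigr)=\kappa\,(a(s')-\bar a).
\]
So the average of the $b_s$ is $\frac\kappa na+(1-\frac\kappa n)\bar a$. Its
utility lies between the least and the greatest of the $U(b_s)$, so it is
indifferent to $\bar a$. Since $\kappa/n$ is standard and positive,
Lemma~\ref{le:basic}, part~\ref{it:mono}, excludes both $a>\bar a$ and
$\bar a>a$. Hence $a\sim\bar a$.

Let $u$ be the restriction of $U$ to $P$. Then $a>b$ iff $\bar a>\bar b$, iff
$u(\bar a)\succ u(\bar b)$. As $u(\bar a)=\sum_s\pi(s)u(a(s))$, this is the
required representation.

\emph{Step 3: for $K=\bR$, {\bf S2} and {\bf S3} imply {\bf S1}.} We keep the
function $U$, whose existence did not depend on {\bf S1}. If $p\sim q$, then
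$\bet pEq\sim p$ by {\bf S2}, and every mixture of $p$ and $q$ is also
indifferent to $p$. Such pairs therefore satisfy {\bf S1} with any $\alpha_s$,
and we may assume that there are lotteries $p>q$.

Put $d=U(p)-U(q)$. One of $|U(p)|$ and $|U(q)|$ is at least $d/2$. Let
$p_0>q_0$ be the endpoints of the quarter of the segment from $p$ to $q$
adjacent to that lottery, and put $d_0=d/4$. Every mixture $r$ of $p_0$ and
$q_0$ satisfies
\begin{equation}
\label{eq:quarter}
|U(r)|\ge d_0\quad\text{and}\quad U(r)=O(d_0).
\end{equation}
Define $\theta_E$ by $U(\bet{p_0}E{q_0})=U(q_0)+\theta_Ed_0$. If $\theta_E>1$,
then {\bf S2} gives $\bet{p_0}E{q_0}\sim p_0$, so $\theta_E-1$ is
infinitesimal. Similarly, if $\theta_E<0$ it is infinitesimal. Thus $\theta_E$
is infinitely close to a standard $\alpha_E\in[0,1]$. By~\eqref{eq:quarter} and
Lemma~\ref{le:basic}, part~\ref{it:sim},
\[
\bet{p_0}E{q_0}\sim\alpha_Ep_0+(1-\alpha_E)q_0 .
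\]
By {\bf S3}, the same holds for every strict pair of lotteries.

The even mixture of $\bet{p_0}E{q_0}$ and $\bet{p_0}{S\setminus E}{q_0}$ is
$\half p_0+\half q_0$. Hence $\theta_E+\theta_{S\setminus E}=1$, and so
$\alpha_E+\alpha_{S\setminus E}=1$. For the remaining case $q'>p'$ we get
\[
\bet{p'}E{q'}=\bet{q'}{S\setminus E}{p'}\sim\alpha_Ep'+(1-\alpha_E)q' .
\]
Taking $E=\{s\}$ gives {\bf S1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:general}]
Suppose $(\pi,u)$ is a subjective representation, and let $a_i>b_i$ be a finite
list. Among the lotteries $a_i(s),b_i(s)$ choose an affine basis
$r_0,\dots,r_m$ of their affine hull. A linear function on $P$ preserves all
affine relations, as one sees by moving the negative terms to the other side
and normalizing. So the inequalities
\[
\sum_s\pi(s)u(a_i(s))>\sum_s\pi(s)u(b_i(s)),
\]
with the conditions that $\pi$ be a probability, form a finite polynomial
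system over $K$ in the unknowns $\pi(s)$ and $u(r_j)$. It has a solution in
$\cR$, and hence one in $K$ by Tarski's theorem. Extending the values at the
$r_j$ to an affine function on the ambient space gives {\bf S4}.

Conversely, assume the postulates. If $>$ is empty, take $u=1$ and any $\pi$.
Otherwise, for each finite set $A$ of strict pairs of acts, choose
$(\pi_A,v_A)$ as in {\bf S4}. Their classes in an ultrapower $\cR_1$ of $K$ are
a probability $\pi$ and a linear $v:P\to\cR_1$ such that
$W(a)=\sum_s\pi(s)v(a(s))$ is increasing on $\bF$. By
Proposition~\ref{pr:shift}, $W-z$ represents $>$ for some $z$. Since
\[
W(a)-z=\sum_s\pi(s)\bigl(v(a(s))-z\bigr),
\]
the pair $(\pi,v-z)$ is a subjective representation. Under {\bf Q5}, $W-z$ can
be made positive, and then so is its restriction $v-z$ to constant acts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:width}]
\emph{Step 1: the prizes.} Let $S=\{0,1,2\}$, and put $e_0=(0,0)$,
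$e_1=(1,0)$, $e_2=(0,1)$. Choose an integer $N\ge2$ with $n=4N-2>k$. Let $Y$ be
the set of integer points on the boundary of the square $[0,N]^2$, other than
$(0,0)$ and $(N,N)$. Let $P$ consist of all $K$-valued lotteries on $Y$ and one
more prize $o$.

Call two points of $Y$ \emph{adjacent} if their difference is one of the six
distinct vectors $e_s-e_t$, $s\ne t$. These are $\pm(1,0)$, $\pm(0,1)$ and
$\pm(1,-1)$. The resulting graph is a single cycle $y_0,\dots,y_{n-1}$, with
indices taken modulo $n$: it follows the boundary and cuts across the two
deleted corners. For each $i$ there are unique states $s_i,t_i$ with
\begin{equation}
\label{eq:tie}
y_i+e_{s_i}=y_{i+1}+e_{t_i}.
\end{equation}
A \emph{cell} is a pair $(s,y)\in S\times Y$, and its \emph{position} is
$y+e_s$. Distinct cells with the same position have adjacent prizes, and the
graph has no triangle. So the points~\eqref{eq:tie} are $n$ distinct positions,
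each occupied by exactly two cells, and no other position is occupied by more
than one cell.

\emph{Step 2: the relation.} In an ultrapower of $K$, take $\epsilon>0$ smaller
than every positive element of $K$. Put $\nu(g_1,g_2)=g_1+(N+2)g_2$. This
function is additive, and it is injective on the positions, which lie in
$[0,N+1]^2$. For a function $\gamma$ from cells to positive standard reals,
define
\[
U_\gamma(a)=\sum_{(s,y)}\gamma(s,y)\,a_s(y)\,\epsilon^{\nu(y+e_s)},\qquad
\rho_i(\gamma)=\frac{\gamma(s_i,y_i)}{\gamma(t_i,y_{i+1})},
\]
where $a_s(y)$ is the probability of $y$ in $a(s)$. Let $\gamma^*$ be $2$ at
the cell $(s_0,y_0)$ and $1$ at all other cells, and let $>$ be the relation
represented by $U_{\gamma^*}$. This function is linear and nonnegative, which
proves the first assertion.

\emph{Step 3: any $k$ acts.} For an act $a\ne o$, its \emph{leading position}
is the position with least $\nu$ among the cells with $a_s(y)>0$. The number
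$U_\gamma(a)$ is equivalent to the sum of its terms at that position. Hence $o$
is below all other acts, and acts with different leading positions are ranked
by $\nu$, whatever $\gamma$ may be. The ranking of two acts with the same
leading position depends on $\gamma$ only if this is one of the
positions~\eqref{eq:tie}, say the $i$-th, and then only through
$\rho_i(\gamma)$.

The leading position of a mixture is that of one of its components. Given $k$
acts, there is therefore an index $j$ such that the $j$-th
position~\eqref{eq:tie} is leading for no act in their convex hull. The cycle
without its $j$-th edge is a path, so we can choose positive reals $\eta(y)$
with $\eta(y_i)/\eta(y_{i+1})=\rho_i(\gamma^*)$ for all $i\ne j$. Put
$\gamma(s,y)=\eta(y)$. Then $U_\gamma$ and $U_{\gamma^*}$ define the same
relation on the convex hull, and
\[
U_\gamma(a)=\sum_s\epsilon^{\nu(e_s)}\sum_ya_s(y)\,\eta(y)\,\epsilon^{\nu(y)}.
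\]
After division by $\sum_s\epsilon^{\nu(e_s)}$, this is a subjective expected
utility with nonnegative utilities. The second assertion follows.

\emph{Step 4: no representation.} Put $c_i=\bet{y_i}{s_i}o$ and
$c_i'=\bet{y_{i+1}}{t_i}o$. We have
$U_{\gamma^*}(c_i)=\rho_i(\gamma^*)\,U_{\gamma^*}(c_i')>0$ and
$U_{\gamma^*}(o)=0$. So $c_i>o$ and $c_i'>o$ for all $i$, and for every
standard $\lambda\in\,]0,1[$,
\[
\tfrac23c_0+\tfrac13o>c_0',\qquad c_i>\lambda c_i'+(1-\lambda)o\quad(i\ne0).
\]
Suppose $(\pi,u)$ is a subjective representation, and put $v(y)=u(y)-u(o)$. The
numbers $x_i=\pi(s_i)v(y_i)$ and $x_i'=\pi(t_i)v(y_{i+1})$ are then positive,
with $\frac23x_0>x_0'$ and $x_i>\lambda x_i'$ for $i\ne0$.

Adding the equations~\eqref{eq:tie} gives $\sum_ie_{s_i}=\sum_ie_{t_i}$. So the
states $1$ and $2$, and therefore also the state $0$, occur equally often in
the lists $(s_i)$ and $(t_i)$. It follows that $\prod_ix_i=\prod_ix_i'$.
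Multiplying the inequalities now gives $\frac23>\lambda^{n-1}$, which is false
for $\lambda$ close to $1$.
\end{proof}

\end{document}
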